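\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\hat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sbd}{\mathsf{b}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
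\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Universality of the conformal anomaly\\ without locality or smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the $\Rp$-extensions of the Segal moduli spaces under the single assumption that the cocycle for sewing two disks is Borel measurable. Each of them is isomorphic to the real determinant line bundle of a unique real central charge. Maibach and Peltola proved this for local and smooth extensions, and suggested that locality might be necessary. We show that both properties are automatic, whereas measurability cannot be dropped.

In genus zero, the central charge can be any complex number. A Dehn twist of the torus forces it to be real. As an application, we remove the smoothness assumption from the classification of symmetric restriction functions of SLE loop measures.
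\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this article is to determine which assumptions are needed for the conformal anomaly to be governed by one real number, the \emph{central charge}. We prove that the algebraic rules of sewing and measurability suffice (Theorem~\ref{thm:main}). On the way, we compute the disk-disk cocycle of any measurable extension and obtain a separate classification in genus zero (Theorem~\ref{thm:zero}). The latter applies to restriction functions of loop measures (Theorem~\ref{thm:loops}).

\subsection{Universal property of measurable \texorpdfstring{$\Rp$}{R+}-extensions}

The \emph{Segal moduli space} $\M_{\sg,\sbd}$ consists of compact connected Riemann surfaces of genus $\sg$ with $\sbd$ analytically parametrized boundary components~\cite{Segal}. An \emph{$\Rp$-extension} attaches an $\Rp$-torsor to each surface and lifts the sewing operations to these torsors (Definition~\ref{def:ext}). The basic example is the real determinant line bundle $\Det^{\cc}$, $\cc\in\R$, which encodes the Weyl covariance of conformal field theory~\cite{FS,KS,MP1}.

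Segal argued that holomorphic extensions by $\C^*$ are determined by their central charge; see~\cite[Section~5]{Segal}, \cite[Appendix~D]{Huang} and~\cite{Kriz}. Maibach~\&~Peltola~\cite[Theorem~1.1]{MP3} recently proved a real counterpart, which is the closest earlier result: $\Rp$-extensions with equal central charge are isomorphic, provided that they are \emph{Fr\"olicher smooth} and \emph{local}. Smoothness is used there already to define the central charge. Locality means that in some trivialization the sewing cocycles are invariant under reparametrizations of boundary components and seams. It excludes two further cohomology classes, and~\cite[Remark~3.14]{MP3} raises the possibility that non-local extensions realize them.

We remove both hypotheses. An extension is called \emph{measurable} if, in some trivialization, the cocycle for sewing two disks into a sphere is a Borel function of the seam near the unit circle (Definition~\ref{def:meas}). No regularity is required of any other sewing operation.

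\begin{theorem}[Universality of measurable $\Rp$-extensions]\label{thm:main}
An $\Rp$-extension $E$ is isomorphic to $\Det^{\cc}$ for some $\cc\in\R$ if and only if it is measurable. In this case:
\begin{enumerate}
\item $\cc$ is unique, and the isomorphism is unique up to the factors $e^{\lambda(2-2\sg-\sbd)}$, $\lambda\in\R$;
\item if $E$ is Fr\"olicher smooth, then so is the isomorphism.
\end{enumerate}
Non-measurable $\Rp$-extensions exist.
\end{theorem}

Fr\"olicher smooth extensions are measurable (Remark~\ref{rem:smooth}). Hence they are all local, and Theorem~\ref{thm:main} contains~\cite[Theorem~1.1]{MP3}. Our proof uses neither that theorem nor the cohomology computations of~\cite{MP2}.

\subsection{The disk-disk cocycle and complex central charge}

As in~\cite{MP3}, we start from the disk-disk cocycle. This cocycle depends on a trivialization, but its mixed second difference $K$ does not. We call $K$ the \emph{interaction} of the extension, and show that
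\begin{equation}\label{eq:intro}
K=\re(\cc\,\KK)
\end{equation}
for some $\cc\in\C$, where $\KK$ is an explicit contour integral of conformal welding maps~\eqref{eq:KK}.

\begin{theorem}[Classification in genus zero]\label{thm:zero}
Measurable genus-zero extensions are classified up to isomorphism by the number $\cc\in\C$ in~\eqref{eq:intro}, and every value occurs. The following are equivalent: $\cc$ is real; the extension is local; it is the restriction of an extension defined in all genera.
\end{theorem}

Several ingredients have classical models. We pass from measurability to continuity by a Baire category argument in the manner of Banach and Pettis~\cite{Pettis}. To get a H\"older bound, we compare an element with its powers, an idea from the work on Hilbert's fifth problem~\cite{Gleason}. The function $\KK$ comes from a version of Polyakov's chiral Liouville action~\cite{Polyakov,AT}; see~\cite{AST} for related welding formulas. Complex central charges in genus zero are known from the holomorphic theory~\cite{Huang}. Finally, our obstruction in genus one is a real form of the familiar phase $e^{2\pi\ii c/24}$ of a Dehn twist in chiral conformal field theory.

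\subsection{Applications to SLE loop measures}

Restriction functions describe how a conformally invariant measure on simple loops reacts to shrinking the surface~\cite{KS}. Benoist~\cite{Benoist} conjectured that continuous restriction functions form a one-dimensional space modulo a natural equivalence. In~\cite[Theorem~1.3]{MP3}, they are classified by their central charge under two further assumptions: a symmetry between pairs of loops, and Fr\"olicher smoothness in both the loop and the surfaces. We keep the symmetry and remove the smoothness, working with Benoist's topology on loops (Definition~\ref{def:restr}).

\begin{theorem}[Universality of restriction functions]\label{thm:loops}
Every symmetric restriction function has a real central charge, which depends linearly on it. Two such functions with equal central charge are equivalent.
\end{theorem}

We make no claim about restriction functions that lack the symmetry.

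\subsection*{Organization of this article}

Section~\ref{sec:ext} defines extensions and their interaction. In Section~\ref{sec:reg}, we derive the leading asymptotics of the interaction from measurability, and in Section~\ref{sec:chiral} we deduce~\eqref{eq:intro}. Section~\ref{sec:iso} shows that $\cc$ is real and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:zero} and~\ref{thm:loops} are proven in Sections~\ref{sec:zero} and~\ref{sec:loops}.

\section{\texorpdfstring{$\Rp$}{R+}-extensions of Segal moduli spaces}\label{sec:ext}

We first fix the setting and recall the main example (Section~\ref{sec:def}). Then we introduce the invariant on which the classification rests (Section~\ref{sec:int}).

\subsection{Extensions, cocycles, and measurability}\label{sec:def}

Let $\iota(z)=1/z$. Boundary parametrizations are real-analytic maps on $S^1$ with the surface to their right. Sewing along parametrizations $\zeta,\xi$ identifies $\zeta(z)$ with $\xi(\iota(z))$. We write $\Sigma_1\#\Sigma_2$ for the result and suppress boundary labels. The closed unit disk parametrized by $\iota$ is denoted $\D$, and \emph{capping} means sewing on a copy of $\D$. The only point of $\M_{0,0}$ is $\Ch$.

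\begin{definition}\label{def:ext}
An \emph{$\Rp$-extension} $E$ assigns an $\Rp$-torsor $E(\Sigma)$ to each $\Sigma\in\M_{\sg,\sbd}$, for all $\sg,\sbd\ge0$. It also assigns a torsor isomorphism $\#\colon E(\Sigma_1)\otimes E(\Sigma_2)\to E(\Sigma_1\#\Sigma_2)$ to each sewing, and likewise to each self-sewing and relabeling. These maps are symmetric in the two sewn boundary components, and the result of several operations does not depend on their order. A \emph{genus-zero extension} has the same data for $\sg=0$ only. An \emph{isomorphism} is a family of torsor isomorphisms commuting with the operations.
\end{definition}

This is~\cite[Definition~3.1]{MP3} with all smoothness requirements deleted. We write torsors additively, so that $\alpha+t$ stands for $e^t\alpha$. A \emph{trivialization} is any choice of elements $Z(\Sigma)\in E(\Sigma)$. Its \emph{cocycles} are defined by
\[
Z(\Sigma_1)\#Z(\Sigma_2)=Z(\Sigma_1\#\Sigma_2)+\Omega(\Sigma_1,\Sigma_2),
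\]
and similarly for self-sewing. A trivialization preserved by all operations is a \emph{splitting}. Isomorphisms $E\to E'$ correspond to splittings of $E'\otimes E^{-1}$.

An analytic loop $\phi\colon S^1\to\Ch$ cuts the sphere into a disk $D^+_\phi$ on its left, parametrized by $\phi\circ\iota$, and a disk $D_\phi^-$ on its right, parametrized by $\phi$. The \emph{disk-disk cocycle} is the M\"obius invariant function
\[
F(\phi)=\Omega(D_\phi^+,D_\phi^-).
\]
Consider the separable Banach space of continuous functions on $\{1/2\le|z|\le2\}$ that are holomorphic in the interior. Let $\U$ be its open ball of radius $1/100$ around the identity. Each $\phi\in\U$ restricts to an analytic loop.

\begin{definition}\label{def:meas}
$E$ is \emph{measurable} if, for some trivialization, $F$ is a Borel function on $\U$.
\end{definition}

\begin{remark}\label{rem:smooth}
The Fr\"olicher structure of~\cite[Section~4]{MP2} enters only through the following description. It is generated by the curves obtained by cutting a fixed surface along finitely many loops, deforming the boundary parametrizations of the pieces smoothly in a parameter, and sewing back. In particular, sewing is smooth and so are the maps $\phi\mapsto D_\phi^\pm$. For a Fr\"olicher smooth extension and trivialization, $F$ is therefore smooth along smooth curves in $\U$. Such a function is continuous~\cite[Theorem~4.11]{KM}, so the extension is measurable.
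\end{remark}

The torsor $\Det^\cc(\Sigma)$ is generated by symbols $[\mm]$. Here $\mm$ is a conformal metric which, near each boundary component, is the push-forward of $|dz/z|^2$ by the parametrization. Isometric metrics are identified, and the relations are
\[
[e^{2\varphi}\mm]=[\mm]-\cc\,S(\varphi,\mm),\qquad
S(\varphi,\mm)=\frac1{12\pi}\int_\Sigma\Big(\frac12|\nabla\varphi|_\mm^2+R_\mm\varphi\Big)\,dV_\mm,
\]
with $R_\mm$ the Gaussian curvature. Sewing takes the union of metrics. By~\cite[Theorem~3.21]{MP3}, $\Det^\cc$ is a local Fr\"olicher smooth extension, whose central charge in the sense of that paper is $\cc$.

\subsection{The interaction}\label{sec:int}

Given four disks, choose $\alpha_i\in E(D_i)$, $\alpha'_j\in E(D'_j)$ and $\alpha\in E(\Ch)$. The \emph{interaction}
\[
K(D_0,D_1;D_0',D_1')=\sum_{i,j\in\{0,1\}}(-1)^{i+j}(\alpha_i\#\alpha'_j-\alpha)=\sum_{i,j}(-1)^{i+j}\,\Omega(D_i,D_j')
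\]
does not depend on these choices, so it is an isomorphism invariant. It is symmetric under exchange of the two pairs. It is \emph{additive} in each pair, meaning that the values at $(D_0,D_1)$ and $(D_1,D_2)$ add up to the value at $(D_0,D_2)$. For an annulus $A$, associativity gives $\Omega(D\#A,D')-\Omega(D,A\#D')=\Omega(A,D')-\Omega(D,A)$, and hence
\begin{equation}\label{eq:slide}
K(D_0\#A,D_1\#A;D_0',D_1')=K(D_0,D_1;A\#D_0',A\#D_1').
\end{equation}

A \emph{rectangle} consists of two disjoint smooth closed disks $P,Q\subset\Ch$ and four smooth complex structures $J_{ij}$ on the sphere. These must be independent of $i$ outside a compact subset of the interior of $P$, and independent of $j$ outside a compact subset of the interior of $Q$. An analytic loop in the annulus between $P$ and $Q$, with $P$ on its left, cuts $(\Ch,J_{ij})$ into disks $D_i$ and $D'_j$. The resulting value of $K$ does not depend on the loop. For disjoint loops this is~\eqref{eq:slide}, and any two loops are disjoint from a third.

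A rectangle is \emph{planar} if $\infty$ lies in the interior of $Q$ and all $J_{ij}$ are standard near $\infty$. Every quadruple of disks comes from a planar rectangle: extend the boundary parametrizations conformally to collars, and then to diffeomorphisms.

Let $w_{ij}\colon(\Ch,J_{ij})\to\Ch$ be uniformizing maps, and put
\[
f=w_{10}\circ w_{00}^{-1},\qquad k=w_{01}\circ w_{00}^{-1},\qquad h=w_{11}\circ w_{00}^{-1}.
\]
In the coordinate $w_{00}$, the map $f$ is conformal outside $P$, the map $k$ is conformal outside $Q$, and the Beltrami coefficient of $h$ is the sum of theirs. For \emph{every} analytic loop $\phi$ as above,
\begin{equation}\label{eq:four}
K=F(h\circ\phi)-F(f\circ\phi)-F(k\circ\phi)+F(\phi).
\end{equation}

\section{Automatic regularity of the interaction}\label{sec:reg}

In this section and the next, $E$ is a measurable extension, possibly of genus zero only. We show that $K$ is continuous at the identity (Section~\ref{sec:cont}), improve this to a H\"older bound (Section~\ref{sec:holder}), and find its leading term (Section~\ref{sec:lead}). We use that normalized solutions of the Beltrami equation depend continuously and holomorphically on the coefficient~\cite{AB}.

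\subsection{Univalent functions and continuity}\label{sec:cont}

Let $\Sc_a$ be the set of univalent functions $f(z)=z+\sum_{n\ge1}b_n(f)z^{-n}$ on $\{|z|>a\}$, and write $\|f\|_a=\sup_{|z|>a}|f(z)-z|$. The area theorem gives the standard bounds
\[
|b_n(f)|\le a^{n+1},\qquad \|f\|_a\le 3a .
\]
Let $f\in\Sc_a$ and $g\in\Sc_b$ with $ab<1$, and put $k=\iota\circ g\circ\iota$. After shrinking their domains slightly, $f$ and $k$ extend to diffeomorphisms of the sphere, and so define a rectangle. Its four disks do not depend on the extensions. We write $K(f,g)$ for its interaction. M\"obius invariance and symmetry give
\begin{equation}\label{eq:scale}
K(f,g)=K(g,f)=K(f_\lambda,g_{1/\lambda}),\qquad f_\lambda(z)=\lambda f(z/\lambda),\quad\lambda\in\C^*.
\end{equation}

Suppose that $a,b\le1/4$, so that $\|f\|_1\le1/12$. The map $h\circ f^{-1}$ is conformal on $\{|z|<1/b-\|f\|_1\}$. Up to postcomposition with a M\"obius map, it therefore equals $\iota\circ(f\cdot g)\circ\iota$ for a unique function
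\begin{equation}\label{eq:dot}
f\cdot g\in\Sc_{b'},\qquad b'=\frac{b}{1-b\|f\|_1}\le\min\{2b,\;b+\|f\|_1\}.
\end{equation}
Note that $\id\cdot g=g$ and $f\cdot\id=\id$.

\begin{lemma}\label{lem:cocycle}
For $f_1,f_2,g\in\Sc_{1/4}$, we have $K(f_2\circ f_1,g)=K(f_1,g)+K(f_2,f_1\cdot g)$.
\end{lemma}
\begin{proof}
Let $\phi$ be the unit circle and $h$ the map associated with $(f_1,g)$. Apply additivity to the three disks $D^+_\phi$, $D^+_{f_1\phi}$, $D^+_{f_2f_1\phi}$ and the pair $D^-_\phi=D^-_{f_1\phi}$, $D^-_{k\phi}=D^-_{h\phi}$. The first summand is $K(f_1,g)$. The second is $K(f_2,f_1\cdot g)$, computed with the loop $f_1\circ\phi$.
\end{proof}

\begin{lemma}\label{lem:cont}
$K(f,g)\to0$ as $\|f\|_{1/4}+\|g\|_{1/4}\to0$.
\end{lemma}
\begin{proof}
Since $F$ is Borel, its restriction to some dense $G_\delta$-subset $\mathcal C\subset\U$ is continuous~\cite[Theorem~8.38]{Kechris}. Let $\|f_n\|_{1/4},\|g_n\|_{1/4}\to0$. Cutting off $f_n-\id$ and $g_n-\id$ in $\{1/4<|z|<3/10\}$ gives diffeomorphisms whose Beltrami coefficients tend to zero uniformly. Normalize $h_n$ to fix $0,1,\infty$. Then $f_n,k_n,h_n$ are univalent near $\{1/3\le|z|\le3\}$ and converge uniformly to the identity there.

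Let $\U'\subset\U$ be the concentric ball of half the radius. For large $n$, postcomposition with any of these maps is a homeomorphism from $\U'$ onto an open subset of $\U$. The preimages of $\mathcal C$ are thus comeager in $\U'$. By Baire's theorem, there is $\phi\in\U'\cap\mathcal C$ with $f_n\circ\phi,\ k_n\circ\phi,\ h_n\circ\phi\in\mathcal C$ for all large $n$. For this loop, all four values of $F$ in~\eqref{eq:four} converge to $F(\phi)$.
\end{proof}

This is the only use of measurability in the classification.

\subsection{A H\"older bound}\label{sec:holder}

In the next two lemmas, $1/8\le a<a+\delta\le1/4$ and $f,g\in\Sc_a$.

\begin{lemma}\label{lem:weak}
There is an absolute constant $\kappa>0$ with the following property. If $\|f\|_a,\|g\|_a<\kappa\delta$, then $f\cdot g=\hat g\circ g$, where $\hat g\in\Sc_{a+\delta}$ and
\[
\|\hat g\|_{a+\delta}\le(\kappa\delta)^{-2}\,\|f\|_a\|g\|_a .
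\]
\end{lemma}
\begin{proof}
Take a cutoff $\chi$ with $\chi=0$ for $|z|\le a+\delta/4$, with $\chi=1$ for $|z|\ge a+\delta/2$, and with $|\nabla\chi|=O(1/\delta)$. Put $f_s=\id+s\chi(f-\id)$ and $g_t=\id+t\chi(g-\id)$ on the bidisk $|s|\,\|f\|_a<\kappa\delta$, $|t|\,\|g\|_a<\kappa\delta$. For small $\kappa$, Cauchy's estimates show that these are diffeomorphisms. They lie in $\Sc_{a+\delta/2}$, and their Beltrami coefficients are holomorphic in $s$ and $t$. By~\eqref{eq:dot},
\[
\hat g_{s,t}=(f_s\cdot g_t)\circ g_t^{-1}\in\Sc_{a+\delta/2+2\kappa\delta}\subset\Sc_{a+\delta}.
\]
Normalize $h_{s,t}$ to fix $0,1,\infty$. On the unit circle, $h_{s,t}\circ f_s^{-1}$ is holomorphic in $(s,t)$. Hence so are its Taylor coefficients at $0$, and so are the coefficients $b_n(\hat g_{s,t})$. For fixed $|z|>a+\delta$, the function $\hat g_{s,t}(z)-z$ is therefore holomorphic on the bidisk. It is bounded by $3(a+\delta)\le1$ and vanishes when $st=0$. Apply the Schwarz lemma in each variable, and set $s=t=1$.
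\end{proof}

\begin{lemma}\label{lem:step}
There is a constant $C_0\ge1$, depending only on $E$, with the following property. Suppose that $\|f\|_a\le\eps$ and $\|g\|_a\le\eta$, and let $n\ge1$ be an integer with $C_0\max\{n\eps,\eta\}\le\delta^2$. Then there are $\tilde f,\tilde g\in\Sc_{a+\delta}$ with
\[
\|\tilde f\|_{a+\delta}\le2\eps,\qquad\|\tilde g\|_{a+\delta}\le C_0\delta^{-2}n\eps\eta,\qquad|K(f,g)|\le\frac1n+|K(\tilde f,\tilde g)|.
\]
\end{lemma}
\begin{proof}
We take $C_0$ large. For $0\le j\le n$, the iterate $f^j$ lies in $\Sc_{a+\delta/2}$ and $\|f^j\|_{a+\delta/2}\le n\eps$. Lemma~\ref{lem:weak}, with $\delta/2$ in place of $\delta$, gives $f^j\cdot g=\hat g_j\circ g$, where $\|\hat g_j\|_{a+\delta}\le C_0\delta^{-2}n\eps\eta$. It also gives $g\cdot f=\hat f\circ f$ with $\|\hat f\|_{a+\delta/2}\le\eps$. Thus $\tilde f=g\cdot f$ satisfies $\|\tilde f\|_{a+\delta}\le2\eps$. By Lemma~\ref{lem:cocycle}, used once in each argument,
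\[
K(f^{j+1},g)-K(f^j,g)=K(f,\hat g_j\circ g)=K(f,g)+K(\tilde f,\hat g_j).
\]
Summing over $j$ yields
\[
K(f,g)=\frac1nK(f^n,g)-\frac1n\sum_{j=0}^{n-1}K(\tilde f,\hat g_j).
\]
By Lemma~\ref{lem:cont}, we have $|K(f^n,g)|\le1$. Let $\tilde g$ be a function $\hat g_j$ that maximizes $|K(\tilde f,\hat g_j)|$.
\end{proof}

Because $|K(\tilde f,\tilde g)|$ appears with coefficient one, this lemma can be iterated indefinitely without knowing any modulus of continuity.

\begin{proposition}\label{prop:holder}
There are $\rho,C>0$ such that $|K(f,g)|\le C\|f\|_{1/8}^{3/4}$ for all $f,g\in\Sc_\rho$.
\end{proposition}
\begin{proof}
Let $\eta_0>0$ be small, and choose $\rho<1/8$ so that $\|g\|_{1/8}\le\eta_0$ for all $g\in\Sc_\rho$. Put $\eps_0=\|f\|_{1/8}$, which we may assume is positive. Recursively, let $\eps_{m+1}\le\eta_{m+1}$ be the two numbers $2\eps_m$ and $\eps_m^{1/5}\eta_m$ in increasing order. The products $q_m=\eps_m\eta_m$ satisfy $\eps_m\le q_m^{1/2}$. So for small $\eta_0$, by induction,
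\[
q_{m+1}\le2q_m^{11/10}\le q_m^{21/20},\qquad\eta_{m+1}\le2q_m^{1/10}.
\]
Put $a_m=1/4-2^{-m-3}$ and $\delta_m=a_{m+1}-a_m=2^{-m-4}$. Since $q_0\le\eta_0^2$ and $q_m$ decays doubly exponentially, we can fix $\eta_0$ so that $2C_0\eta_m^{1/20}\le\delta_m^2$ for all $m$.

Suppose that $f_m,g_m\in\Sc_{a_m}$ have norms at most $\eps_m$ and $\eta_m$, starting with $(f_0,g_0)=(f,g)$. Take $n=\lceil\eps_m^{-3/4}\rceil$, so that $C_0n\eps_m\le\delta_m^2\eps_m^{1/5}$. Lemma~\ref{lem:step} gives two functions in $\Sc_{a_{m+1}}$ with norms at most $2\eps_m$ and $\eps_m^{1/5}\eta_m$. Exchanging them if necessary, we obtain $f_{m+1},g_{m+1}$ with
\[
|K(f_m,g_m)|\le\eps_m^{3/4}+|K(f_{m+1},g_{m+1})|.
\]
By Lemma~\ref{lem:cont}, $K(f_m,g_m)\to0$. Hence $|K(f,g)|\le\sum_m\eps_m^{3/4}$. For $m<15$, we use $\eps_m\le2^m\eps_0$. For $m\ge15$, we use $q_0\le\eps_0$ and $(21/20)^{15}>2$ to get $\eps_m\le\eps_0^{(21/20)^{m-15}}$. The sum is therefore $O(\eps_0^{3/4})$.
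\end{proof}

\subsection{The leading term}\label{sec:lead}

The functions $p_t(z)=z\sqrt{1+2t/z^2}\in\Sc_{\sqrt{2|t|}}$ satisfy $b_1(p_t)=t$ and $p_t\circ p_{t'}=p_{t+t'}$.

\begin{proposition}\label{prop:lead}
There is a unique $\cc\in\C$ such that, for small $t$ and $t'$,
\begin{equation}\label{eq:sl2}
K(p_t,p_{t'})=\tfrac14\re\big(\cc\log(1-4tt')\big).
\end{equation}
Moreover, uniformly over $f\in\Sc_a$ and $g\in\Sc_b$, as $ab\to0$,
\begin{equation}\label{eq:lead}
K(f,g)=-\re\big(\cc\,b_1(f)b_1(g)\big)+O\big((ab)^{9/4}\big).
\end{equation}
\end{proposition}
\begin{proof}
For the pair $(p_t,p_{t'})$, the maps $f,k,h$ of Section~\ref{sec:int} are, near $S^1$, the odd functions with
\begin{equation}\label{eq:squares}
f^2=z^2+2t,\qquad k^2=\frac{z^2}{1+2t'z^2},\qquad h^2=\frac{z^2+2t}{1+2t'z^2}.
\end{equation}
Indeed, $h^2=(1-4tt')k^2+2t$ and $h^2=f^2/(1-4tt'+2t'f^2)$, so $h\circ k^{-1}$ extends conformally to the outside and $h\circ f^{-1}$ to the inside. The second formula also shows that $p_t\cdot p_{t'}=p_{t'/(1-4tt')}$.

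By~\eqref{eq:scale}, we can write $K(p_t,p_{t'})=\ell(\log(1-4tt'))$ for some function $\ell$. Apply Lemma~\ref{lem:cocycle} to $p_{t_2}\circ p_{t_1}$ and $p_{t'}$. Since
\[
1-4(t_1+t_2)t'=(1-4t_1t')\Big(1-\frac{4t_2t'}{1-4t_1t'}\Big),
\]
the function $\ell$ is additive near $0\in\C$. It is continuous at $0$ by Lemma~\ref{lem:cont}, hence $\R$-linear near $0$. This proves~\eqref{eq:sl2}.

For~\eqref{eq:lead}, rescale so that $b=\rho/2$; then $a\to0$. Let $t=b_1(f)$ and $f_2=f\circ p_{-t}$. We have $f_2\in\Sc_{2a}$ and $b_1(f_2)=0$, so $\|f_2\|_{1/8}=O(a^3)$. Also $p_t\cdot g\in\Sc_\rho$. Lemma~\ref{lem:cocycle} and Proposition~\ref{prop:holder} give
\[
K(f,g)-K(p_t,g)=K(f_2,p_t\cdot g)=O\big((ab)^{9/4}\big).
\]
As $p_t\in\Sc_{2a}$, the same argument in the other variable replaces $g$ by $p_{b_1(g)}$. Now use~\eqref{eq:sl2}.
\end{proof}

\section{The interaction and the chiral Liouville action}\label{sec:chiral}

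We construct the function $\KK$ (Section~\ref{sec:W}) and prove~\eqref{eq:intro} by cutting a deformation into small pieces (Section~\ref{sec:ident}). We then compute the interaction of $\Det^\cc$ (Section~\ref{sec:det}).

\subsection{The action of a coframe}\label{sec:W}

A \emph{coframe} on an oriented surface is a smooth complex $1$-form $e$ with $\ii e\wedge\bar e>0$. It has type $(1,0)$ for a unique complex structure, to which $\partial$ and $\db$ refer. In a holomorphic chart $w$, write $e=\exp(\sigma)\,dw$. The form $a_e=\db\sigma$ does not depend on the chart, and is determined locally by $e$.

Let $e$ be a coframe on $\C$ that equals $dz$ near infinity. Let $w=z+O(1/z)$ be its uniformizing map, and write $e=\exp(\sigma)\,dw$ with $\sigma(\infty)=0$. We define
\[
W(e)=\frac1{24\pi\ii}\int_\C\partial\sigma\wedge\db\sigma .
\]
The integrand has compact support, and $W$ is invariant under compactly supported diffeomorphisms. For a compactly supported complex function $\varrho$, the identity $\int d\sigma\wedge d\varrho=0$ gives
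\begin{equation}\label{eq:weyl}
W(\exp(\varrho)e)=W(e)+\frac1{24\pi\ii}\int\partial\varrho\wedge(\db\varrho+2a_e).
\end{equation}

For a planar rectangle, choose the maps $w_{ij}$ to fix $\infty$. With $f,k,h,\phi$ as in~\eqref{eq:four}, put
\begin{equation}\label{eq:KK}
\KK=\frac1{24\pi\ii}\oint_\phi\log h'\;d\log\frac{f'}{k'} .
\end{equation}
The logarithms are single-valued, and $\KK$ is unchanged by affine changes of the $w_{ij}$. Rectangles of coframes equal to $dz$ near infinity are defined like planar rectangles. Every planar rectangle underlies one, namely $e_{ij}=dz+\mu_{ij}\,d\bar z$ with $\mu_{ij}$ the Beltrami coefficient of $J_{ij}$.

\begin{lemma}\label{lem:WK}
For a rectangle of coframes, $\sum_{i,j}(-1)^{i+j}W(e_{ij})=\KK$. In particular, $\KK$ does not depend on the loop and is additive in $i$ and in $j$.
\end{lemma}
\begin{proof}
Inside the loop, $e_{i1}=e_{i0}$, so $\lambda_i=\sigma_{i1}-\sigma_{i0}$ is holomorphic. The integrands of $e_{i1}$ and $e_{i0}$ thus differ there by $d\lambda_i\wedge d\sigma_{i0}$. Outside, $\nu_j=\sigma_{1j}-\sigma_{0j}$ is holomorphic, and the same applies. By Stokes' theorem, the alternating sum times $24\pi\ii$ equals
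\[
\oint_\phi\big(\lambda_1\,d\sigma_{10}-\lambda_0\,d\sigma_{00}-\nu_1\,d\sigma_{01}+\nu_0\,d\sigma_{00}\big).
\]
On the loop, $\sigma_{10},\sigma_{01},\sigma_{11}$ are obtained from $\sigma_{00}$ by subtracting $\log f',\log k',\log h'$, respectively. The terms containing $d\sigma_{00}$ cancel. What remains is $\log h'\,d\log(f'/k')$ plus an exact form.
\end{proof}

\subsection{Identification of the interaction}\label{sec:ident}

We say that a planar rectangle has \emph{size $r$} if, in a suitable coordinate $z=w_{00}$ fixing $\infty$, the set $Q$ avoids the open unit disk and $P$ can be shrunk to $\{|z|\le r\}$. Shrinking $P$ changes neither $K$ nor $\KK$. We then normalize $f\in\Sc_r$ and $k(z)=z+a_2z^2+a_3z^3+\cdots$.

\begin{lemma}\label{lem:asym}
Uniformly over rectangles of size $r\to0$, we have $\KK=b_1(f)(a_3-a_2^2)+O(r^3)$.
\end{lemma}
\begin{proof}
The map $k$ is univalent on the unit disk, so Koebe's distortion theorem makes the following estimates uniform. Normalize $h$ so that $\tilde f=h\circ k^{-1}\in\Sc_{2r}$. Put $b=b_1(f)$ and $\tilde b=b_1(\tilde f)$, which are $O(r^2)$. The map $\tilde k=h\circ f^{-1}$ is holomorphic and uniformly bounded on $\{|z|<2/3\}$. Near $|z|=1/2$,
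\[
k+\tilde b/k+O(r^3)=h=\tilde k+b\,\tilde k'/z+O(r^3).
\]
Hence $\tilde k'(0)=1+O(r^2)$, and integrating over the circle gives $\tilde b=b+O(r^3)$. It follows that $\log h'=\log k'-b/k^2+O(r^3)$, while $\log f'=-b/z^2+O(r^3)$. After an integration by parts,
\[
\KK=\frac b{24\pi\ii}\oint\Big(\frac1{z^2}+\frac1{k^2}\Big)\frac{k''}{k'}\,dz+O(r^3).
\]
The two factors are $2z^{-2}-2a_2z^{-1}+\cdots$ and $2a_2+(6a_3-4a_2^2)z+\cdots$. The residue is $12(a_3-a_2^2)$.
\end{proof}

Fix a planar rectangle. Let $\mathcal J$ be the set of complex structures that agree with $J_{00}$ outside a compact subset of the interior of $P$. Together with the two given structures on $Q$, each pair $J,J'\in\mathcal J$ forms a planar rectangle.

\begin{lemma}\label{lem:sub}
Let $\Gamma\colon\mathcal J\times\mathcal J\to\C$ be additive. Suppose that $\Gamma(J,J')=O(r^{9/4})$, uniformly over pairs whose rectangle has size $r\to0$. Then $\Gamma=0$.
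\end{lemma}
\begin{proof}
By additivity, we may assume that $J'$ has dilatation at most $10/9$ relative to $J$. Let $\mu$ be its Beltrami coefficient in a uniformizing coordinate of $J$ that fixes $\infty$. Take a smooth partition of unity $\chi_1,\dots,\chi_N$ on the support of $\mu$, subordinate to $N=O(\delta^{-2})$ disks of radius $\delta$. Let $J_m$ be the structure with coefficient $(\chi_1+\dots+\chi_m)\mu$.

The normalized uniformizing maps of the $J_m$ are $10/9$-quasiconformal. They lie in a compact family of homeomorphisms, which are uniformly H\"older continuous on $P$ with exponent $9/10$~\cite[Chapter~3]{AIM}. So the rectangle of $(J_{m-1},J_m)$ has size $O(\delta^{9/10})$, and
\[
|\Gamma(J,J')|\le\sum_m|\Gamma(J_{m-1},J_m)|=O\big(\delta^{-2+81/40}\big)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:K}
With $\cc$ as in Proposition~\ref{prop:lead}, $K=\re(\cc\,\KK)$ for every planar rectangle.
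\end{theorem}
\begin{proof}
For a rectangle of size $r$, we have $K=K(f,g)$, where $g=\iota\circ k\circ\iota+a_2\in\Sc_1$ and $b_1(g)=a_2^2-a_3$. By~\eqref{eq:lead} and Lemma~\ref{lem:asym}, Lemma~\ref{lem:sub} applies to $\Gamma=K-\re(\cc\,\KK)$.
\end{proof}

Lemma~\ref{lem:asym} also shows that the values of $\KK$ span $\C$ over $\R$. Thus~\eqref{eq:intro} determines $\cc$.

\subsection{Example: The real determinant line bundle}\label{sec:det}

\begin{proposition}\label{prop:det}
For $\cc\in\R$, the interaction of $\Det^\cc$ is $\cc\re\KK$.
\end{proposition}
\begin{proof}
Choose a rectangle of coframes such that, near the loop, $|e_{ij}|^2$ is the push-forward of $|dz/z|^2$. Let $e^{2u}|dz|^2$ be a smooth metric on $\Ch$ with $u=0$ on the unit disk. For large $R$, put
\[
\mm_R=e^{2u(z/R)}|dz|^2,\qquad\mm_{ij}=e^{2u(z/R)}|e_{ij}|^2=e^{2\varphi_{ij}}\,w_{ij}^*\mm_R .
\]
The class $[\mm_{ij}]$ is sewn from elements depending only on $i$ and only on $j$, and $[w_{ij}^*\mm_R]=[\mm_R]$. Hence $K=-\cc\sum(-1)^{i+j}S(\varphi_{ij},w_{ij}^*\mm_R)$.

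On $\{|z|\le R/2\}$, we have $\varphi_{ij}=\re\sigma_{ij}$ and the reference metric is flat. On the remaining spherical cap, $\varphi_{ij}=O(R^{-2})$ in $C^1$ in the coordinate $z/R$, because $w_{ij}=z+O(1/z)$. Dropping the indices, we find that $S$ converges as $R\to\infty$ to
\[
\frac1{24\pi}\int|\nabla\re\sigma|^2\,d^2w=\frac1{12\pi}\int\big(\re(\sigma_w\sigma_{\bar w})+|\sigma_{\bar w}|^2\big)\,d^2w=-\re W(e)+\frac{\ii}{24\pi}\int\bar a_e\wedge a_e .
\]
Here we used $\int|\sigma_w|^2=\int|\sigma_{\bar w}|^2$. The last integrand is determined locally by $e$, so its alternating sum vanishes. We conclude by Lemma~\ref{lem:WK}.
\end{proof}

\section{Isomorphisms of \texorpdfstring{$\Rp$}{R+}-extensions}\label{sec:iso}

In Sections~\ref{sec:transport}--\ref{sec:split}, $E$ is an extension with $K=\re(\cc\,\KK)$ for some $\cc\in\C$, and no regularity is used. We construct a flat transport between the fibers of $E$. Applied to the torus, it shows that $\cc$ is real. For $\cc=0$, it produces a splitting.

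\subsection{Transport along local deformations}\label{sec:transport}

A \emph{structure} on a smooth oriented surface $S$ means a coframe. If $\cc=0$, it may instead mean a complex structure, and all terms containing $W$ are omitted. We write $S_x$ for the Riemann surface defined by $x$. A \emph{move in $D$} is a pair of structures $(x,x')$ that agree outside a compact subset of the interior of a smooth closed disk $D\subset S$.

Choose an analytic loop in $D$ surrounding this subset. It gives decompositions $S_x=\Delta\#Y$ and $S_{x'}=\Delta'\#Y$, where $\Delta,\Delta'$ are disks. Embed $D$ in $\C$, preserving orientation. Extend $x|_D$ and $x'|_D$ to structures $\tilde x,\tilde x'$ on $\C$ that agree outside $D$ and are standard near infinity. The loop cuts the resulting spheres as $\Delta\#\tilde Y$ and $\Delta'\#\tilde Y$. Let $\theta\colon E(\Delta)\to E(\Delta')$ be the torsor map which, after sewing with $\tilde Y$, induces on $E(\Ch)$ the translation by $\re(\cc\,(W(\tilde x')-W(\tilde x)))$. Explicitly,
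\begin{equation}\label{eq:theta}
\theta(Z(\Delta))=Z(\Delta')+\re\big(\cc\,(W(\tilde x')-W(\tilde x))\big)-\Omega(\Delta',\tilde Y)+\Omega(\Delta,\tilde Y).
\end{equation}
Changing the structure outside $D$ changes the right-hand side by $\re(\cc\,\KK)-K=0$, by Lemma~\ref{lem:WK}. Two embeddings of $D$ differ by a compactly supported diffeomorphism, which preserves $W$. So $\theta$ depends only on the move within $D$ and on the loop.

Sewing $\theta$ with the identity of $E(Y)$ defines the \emph{transport} $\tau\colon E(S_x)\to E(S_{x'})$. If the loop is moved outwards across an annulus $A$, then $\theta$ is replaced by $\theta\#\id_{E(A)}$, since both maps induce the same translation of $E(\Ch)$. By associativity, $\tau$ is thus independent of the loop. The definition and associativity also give the following properties.
\begin{enumerate}
\item[(T1)] Enlarging $D$ does not change $\tau$. For moves $(x,x')$ and $(x',x'')$ in the same disk, the transports compose to that of $(x,x'')$.
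\item[(T2)] Transports along moves in disjoint disks commute.
\item[(T3)] Transport commutes with diffeomorphisms, sewing and self-sewing.
\end{enumerate}
A family $s(x)\in E(S_x)$ is \emph{parallel} if $\tau(s(x))=s(x')$ for all moves.

Let $S$ be closed. We consider two convex sets $\X$. If $\cc=0$, we take all smooth Beltrami coefficients relative to a fixed complex structure on $S$. For general $\cc$, we take the torus $T=\C^*/(z\sim2z)$ with $du=dz/z$, and all pairs $(\varrho,\mu)$ of smooth complex functions with $|\mu|<1$. Such a pair represents the coframe $\exp(\varrho)(du+\mu\,d\bar u)$, and a move of pairs must keep both functions fixed outside a compact subset of the interior of the disk.

\begin{lemma}\label{lem:parallel}
In both cases, there is a parallel family on $\X$, unique up to an additive constant.
\end{lemma}
\begin{proof}
Fix a Riemannian metric, and let $\delta$ be a tenth of its injectivity radius. Take a partition of unity $\chi_1,\dots,\chi_N$ subordinate to balls $B_m$ of radius $\delta$. Fix $x_*\in\X$ and an element $s(x_*)$. For $x\in\X$, put $x_m=x_*+(\chi_1+\dots+\chi_m)(x-x_*)$, and define $s(x)$ by transport along the moves $(x_{m-1},x_m)$. Any parallel family arises in this way, which proves uniqueness.

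Let $(x,x')$ be a move in a ball $B$ of radius at most $\delta$. Then each $(x_m,x'_m)$ is a move in $B$. The square of transports with corners $x_{m-1},x_m,x'_{m-1},x'_m$ commutes. This follows from (T2) if $B$ and $B_m$ are disjoint. Otherwise both lie in a ball of radius $3\delta$, and it follows from (T1). Composing the squares gives $\tau(s(x))=s(x')$.

Finally, a partition of unity splits a move in an arbitrary disk $D$ into moves in such small balls inside $D$. We conclude by (T1).
\end{proof}

\begin{lemma}\label{lem:diff}
Let $S$ be closed. Let $s$ be a parallel family on a set of structures that is connected by moves and preserved by the group $\Diff_+(S)$ of orientation-preserving diffeomorphisms. Then $s(\psi^*x)=s(x)$ in $E(S_{\psi^*x})=E(S_x)$ for all $\psi\in\Diff_+(S)$.
\end{lemma}
\begin{proof}
By (T3), the family $x\mapsto s(\psi^*x)$ is parallel. So it equals $s+\xi(\psi)$ for a constant $\xi(\psi)$, and $\xi\colon\Diff_+(S)\to\R$ is a homomorphism. If $\psi$ is supported in the interior of a disk, then $(x,\psi^*x)$ is a move with $\Delta'=\Delta$ in $\M_{0,1}$ and $W(\tilde x')=W(\tilde x)$. Its transport is the identity, so $\xi(\psi)=0$. Such diffeomorphisms generate the identity component, by the fragmentation lemma~\cite[Lemma~2.1.8]{Banyaga}. Hence $\xi$ factors through the mapping class group. This group has finite abelianization~\cite[Section~5.1]{FM}, so $\xi=0$.
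\end{proof}

\subsection{The obstruction in genus one}

\begin{proposition}\label{prop:real}
The number $\cc$ is real.
\end{proposition}
\begin{proof}
Let $s(\varrho,\mu)$ be a parallel family on the torus. We first show that it depends only on the coframe. By~\eqref{eq:weyl} and~\eqref{eq:theta}, the transport along a move from $(\varrho,0)$ to $(\varrho',0)$ is the translation of $E(T)$ by the increment of
\[
\re\Big(\frac{\cc}{24\pi\ii}\int_T\partial\varrho\wedge\db\varrho\Big).
\]
This expression vanishes for constant $\varrho$, so $s(2\pi\ii,0)=s(0,0)$. The parallel families $s(\varrho+2\pi\ii,\mu)$ and $s(\varrho,\mu)$ therefore coincide. Moves of coframes lift to moves of pairs, since the complement of a disk is connected. Thus $s$ is a parallel family on the coframes homotopic to $du$. This set is preserved by $\Diff_+(T)$, because every diffeomorphism is isotopic to a linear one. So Lemma~\ref{lem:diff} applies.

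Let $A=\{1\le|z|\le2\}$, with the standard parametrizations, so that self-sewing gives $T$ and capping gives $\Ch$. Let $\beta$ be a smooth real function of $|z|$ that equals $1$ for $|z|\le5/4$ and $0$ for $|z|\ge7/4$. The map $\psi(z)=e^{2\pi\ii\beta}z$ is a Dehn twist supported in the interior of $A$, and $\psi^*du=du+2\pi\ii\,d\beta$. The coefficient of $du$ in this form has real part $1$. So it is represented by a pair $(\varrho,\mu)$ supported in the interior of $A$. A partition of unity then gives a chain of moves
\[
du=x_0,\ x_1,\ \dots,\ x_N=\psi^*du
\]
in disks in the interior of $A$. Since $A_{x_N}=A_{x_0}$ in $\M_{0,2}$, the transport along this chain is a translation of $E(A)$ by some $t\in\R$. Self-sewing and Lemma~\ref{lem:diff} show that $t=0$.

We now compute $t$ by capping $A$. The coframes $y_m=z\,x_m$ extend by $dz$ to $\C$. Suppose that $(x_{m-1},x_m)$ is a move in $D$. In~\eqref{eq:theta} we may use the extensions $\exp(\varrho)y_{m-1}$ and $\exp(\varrho)y_m$, where $\varrho$ has compact support and equals $-\log z$ near $D$. Put $\vartheta=-du$ and
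\[
V(y)=W(y)+\frac1{24\pi\ii}\int_A\vartheta^{1,0}\wedge(\vartheta^{0,1}+2a_y),
\]
with types taken with respect to $y$. By~\eqref{eq:weyl}, the move translates $E(\Ch)$ by $\re(\cc\,(V(y_m)-V(y_{m-1})))$. Since $V(dz)=0$, we obtain $t=\re(\cc\,V(y_N))$.

The uniformizing map of $y_N$ is $\psi$, and $y_N=\exp(\sigma)\,d\psi$ with $\sigma=-2\pi\ii\beta$. The form $\vartheta+d\sigma=-\psi^*du$ has type $(1,0)$, so $\vartheta^{0,1}=-\db\sigma$. The total integrand of $V(y_N)$ is therefore
\[
(\partial\sigma+\vartheta^{1,0})\wedge\db\sigma=(d\sigma+\vartheta)\wedge d\sigma=2\pi\ii\,du\wedge d\beta .
\]
As $\int_Adu\wedge d\beta=2\pi\ii$, we get $V(y_N)=\pi\ii/6$. Hence $0=t=-\frac\pi6\im\cc$.
\end{proof}

\subsection{Extensions with vanishing interaction}\label{sec:split}

\begin{proposition}\label{prop:split}
An extension, or a genus-zero extension, with $K=0$ has a splitting. Two splittings differ by $\lambda(2-2\sg-\sbd)$ for some $\lambda\in\R$.
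\end{proposition}
\begin{proof}
Since $K=0$ and $\Omega$ is symmetric, $\Omega(D,D')=\alpha(D)+\alpha(D')$ for disks, where $\alpha(D)=\Omega(D,\D)-\frac12\Omega(\D,\D)$. Put $s(\Ch)=Z(\Ch)$ and $s(D)=Z(D)-\alpha(D)$. Then $s(D)\#s(D')=s(\Ch)$ for all disks.

For each $\sg\ge1$, Lemmas~\ref{lem:parallel} and~\ref{lem:diff} give a parallel family on the complex structures of a closed surface, which descends to $\M_{\sg,0}$. It is determined up to a constant $\kappa_\sg$. For a surface with boundary, define $s(\Sigma)$ by requiring that sewing $s(\D)$ to every boundary component gives $s$ of the capped surface. This agrees with the definition on disks and does not depend on labels. By (T3), $s$ is parallel on every $\M_{\sg,\sbd}$.

Any two points of $\M_{\sg,\sbd}$ are represented by complex structures on one smooth surface that agree near its parametrized boundary. They are thus joined by finitely many moves in the interior. By (T3), all cocycles of $s$ are constant. Capping has vanishing cocycle, so capping the free boundary components shows that these constants depend only on the genera. Denote them by $\omega(\sg_1,\sg_2)$ for sewing and by $\omega(\sg)$ for self-sewing a surface of genus $\sg$. We have $\omega(0,\sg)=0$, which finishes the construction in genus zero.

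Choose $\kappa_1,\kappa_2,\dots$ successively so that $\omega(\sg)=0$ for all $\sg$. Since sewing commutes with self-sewing,
\[
\omega(\sg_1-1)+\omega(\sg_1,\sg_2)=\omega(\sg_1-1,\sg_2)+\omega(\sg_1+\sg_2-1).
\]
By induction, $\omega(\sg_1,\sg_2)=0$, so $s$ is a splitting.

The difference $B$ of two splittings is additive under sewing and invariant under self-sewing. From $B(D)+B(D')=B(\Ch)$, it is a constant $\lambda$ on disks. It is then invariant under moves, hence equal to a constant $B_{\sg,\sbd}$ on $\M_{\sg,\sbd}$. The relations $B_{0,0}=2\lambda$, $B_{\sg,\sbd}=B_{\sg,0}-\sbd\lambda$ and $B_{\sg+1,0}=B_{\sg,2}$ give the claim.
\end{proof}

\subsection{Proof of the universal property}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The extension $\Det^\cc$ is measurable by Remark~\ref{rem:smooth}. Conversely, let $E$ be measurable. By Theorem~\ref{thm:K} and Proposition~\ref{prop:real}, its interaction is $\cc\re\KK$ for a unique $\cc\in\R$. By Proposition~\ref{prop:det}, $\Det^\cc\otimes E^{-1}$ has vanishing interaction. Proposition~\ref{prop:split} gives the isomorphism and Item~1.

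Suppose that $E$ is Fr\"olicher smooth. Write the splitting of $\Det^\cc\otimes E^{-1}$ as $Z+B$, with $Z$ a smooth trivialization. Then
\[
B(\Sigma_1\#\Sigma_2)=B(\Sigma_1)+B(\Sigma_2)+\Omega(\Sigma_1,\Sigma_2),
\]
and similarly for self-sewing. In genus zero, capping expresses $B$ through constants and the smooth cocycles, so $B$ is smooth there. Now take a generating curve as in Remark~\ref{rem:smooth}. Locally in the parameter, its pieces vary only near their boundaries. We can thus cut them further, along fixed loops, into smooth curves of genus zero. Hence $B$ is smooth along every generating curve, which proves Item~2.

Finally, let $\Lambda\colon\R\to\R$ be additive but not $\R$-linear. Pushing the torsors of $\Det^1$ forward along $\Lambda$ gives an extension with interaction $\Lambda\circ\re\KK$. By~\eqref{eq:sl2}, the values of $\re\KK$ contain an interval around $0$. So this interaction is not a real multiple of $\re\KK$, and the extension is not measurable.
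\end{proof}

\section{Complex central charge in genus zero}\label{sec:zero}

To realize every $\cc\in\C$ in genus zero, we first check that $\KK$ has the formal properties of an interaction.

\begin{lemma}\label{lem:formal}
$\KK$ depends only on the four disks. It satisfies~\eqref{eq:slide} and is symmetric under exchange of the two pairs.
\end{lemma}
\begin{proof}
By~\eqref{eq:KK}, $\KK$ depends only on $D_0,D_1$ and on the disks $D'_0,D'_1$ with their marked points $\infty$. Suppose that $D_0'=D_1'$ when the marked points are forgotten. Then $k$ agrees with a M\"obius map outside $Q$, for every pair in $\mathcal J$, and hence $a_3=a_2^2$. Lemmas~\ref{lem:asym} and~\ref{lem:sub} give $\KK=0$. By additivity in $j$, the marked points are irrelevant. Now~\eqref{eq:slide} follows from the independence of the loop.

For the symmetry, realize the spheres $D_i\#A\#D'_j$ by coframes on $\C$, with $\infty$ in the interior of the annulus $A$. Lemma~\ref{lem:WK} applies along either boundary component of $A$, and gives
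\[
\KK(D_0,D_1;A\#D_0',A\#D_1')=\KK(D_0',D_1';D_0\#A,D_1\#A).
\]
By~\eqref{eq:slide}, the right-hand side is $\KK(A\#D_0',A\#D_1';D_0,D_1)$. Any two disks have a common collar $A$, so this covers all quadruples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Theorem~\ref{thm:K} and Proposition~\ref{prop:split} show that $\cc$ is a complete invariant. Given $\cc\in\C$, put $\Phi(D,D')=\KK(\D,D;\D,D')$. On the trivial torsors, define sewing by the symmetric cocycle
\[
\Omega(\Sigma_1,\Sigma_2)=\re\big(\cc\,\Phi(\Sigma_1^\circ,\Sigma_2^\circ)\big),
\]
where $\Sigma^\circ$ is obtained by capping all boundary components except the one being sewn. Associativity reduces to the case of two disks and an annulus, where it follows from
\[
\Phi(D\#A,D')-\Phi(\D\#A,D')=\Phi(D,A\#D')-\Phi(D,A\#\D).
\]
By additivity, this is~\eqref{eq:slide} for $\KK$ with the pairs $(\D,D)$ and $(\D,D')$. The interaction of this extension is $\re(\cc\,\KK)$. Its disk-disk cocycle is continuous on $\U$. Indeed, cutting off $\phi-\id$ gives Beltrami coefficients that depend continuously on $\phi$, and so do the maps in~\eqref{eq:KK}.

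If $\cc$ is real, the extension is isomorphic to the restriction of $\Det^\cc$, which is local. If it extends to all genera, then $\cc$ is real by Proposition~\ref{prop:real}. Suppose finally that it is local. Then in some trivialization, $F(\phi)$ depends only on the curve $\phi(S^1)$. By~\eqref{eq:squares}, the four curves in~\eqref{eq:four} for $K(p_t,p_{t'})$, with $\phi$ the unit circle, are preimages of round circles under $z\mapsto z^2$. The complex conjugate of such a curve is a rotation of it, so it has the same value of $F$. Hence $K(p_t,p_{t'})=K(p_{\bar t},p_{\bar t'})$, and~\eqref{eq:sl2} gives $\im\cc=0$.
\end{proof}

\section{Restriction functions of loop measures}\label{sec:loops}

We follow the setting of~\cite{Benoist}. Surfaces now have finite topological type, no punctures and no parametrizations, and their boundaries are not included. Simple loops carry the topology of uniform convergence up to reparametrization. (The Hausdorff topology is used in~\cite{MP3}.)

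\begin{definition}\label{def:restr}
A \emph{restriction function} is a conformally invariant real function $L(\gamma,\Sigma_1,\Sigma_2)$ of a simple loop and surfaces $\gamma\subset\Sigma_1\subset\Sigma_2$. It must be continuous in $\gamma$ and satisfy $L(\gamma,\Sigma_1,\Sigma_3)=L(\gamma,\Sigma_1,\Sigma_2)+L(\gamma,\Sigma_2,\Sigma_3)$. It is \emph{symmetric}~\cite[Definition~6.1]{MP3} if
\[
L(\gamma_1,\Sigma\setminus\gamma_2,\Sigma)=L(\gamma_2,\Sigma\setminus\gamma_1,\Sigma)
\]
for disjoint loops, where we keep the component containing the loop. It is \emph{trivial} if it equals $G(\gamma,\Sigma_2)-G(\gamma,\Sigma_1)$ for a conformally invariant $G$ that is continuous in $\gamma$. Two restriction functions are \emph{equivalent} if their difference is trivial.
\end{definition}

We use three known facts.
\begin{enumerate}
\item On analytic loops, $L=H(\gamma,\Sigma_2)-H(\gamma,\Sigma_1)$ for a conformally invariant function $H$; see~\cite[Proposition~3.6]{Benoist} and~\cite[Proposition~6.5]{MP3}. It is unique up to a constant, since all analytic loops have conformally equivalent neighborhoods.
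\item $L$ is trivial if it is trivial on non-contractible loops in annuli~\cite[Proposition~3.4]{Benoist}.
\item The group of orientation-preserving analytic diffeomorphisms of $S^1$ is perfect~\cite[Proposition~A.1]{Benoist}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
As in~\cite[Proposition~6.9]{MP3}, set $\Omega(\Sigma_1,\Sigma_2)=H(\gamma,\Sigma_1\#\Sigma_2)$, where $\gamma$ is the seam. The symmetry of $L$ is exactly the associativity condition, so this defines a local genus-zero extension.

We claim that it is measurable. Every $\phi\in\U$ is univalent on $A=\{3/5<|z|<5/3\}$, and $\phi(A)$ contains the closure of $A_0=\{3/4<|z|<4/3\}$. By conformal invariance,
\[
F(\phi)=L(\phi(S^1),A_0,\Ch)+H(S^1,\phi^{-1}(A_0)).
\]
The first term is continuous. The annulus $\phi^{-1}(A_0)$ is bounded by two loops $\gamma_1,\gamma_2\subset A$ that depend continuously on $\phi$. Fix $\gamma_2$, and let $\Sigma$ be the component of $A\setminus\gamma_2$ containing $S^1$. By symmetry,
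\[
H(S^1,\Sigma\setminus\gamma_1)=H(S^1,\Sigma)-L(\gamma_1,\Sigma\setminus S^1,\Sigma),
\]
which is continuous in $\gamma_1$. The same holds with the two loops exchanged. A separately continuous function on a product of two separable metric spaces is Borel, so the claim follows.

By Theorem~\ref{thm:zero}, the extension has a real central charge, which by~\eqref{eq:intro} is linear in $L$. It remains to show that $L$ is trivial when this number vanishes. In that case, Proposition~\ref{prop:split} gives a function $B$, independent of labels, such that in genus zero
\begin{equation}\label{eq:HB}
H(\gamma,\Sigma_1\#\Sigma_2)=B(\Sigma_1)+B(\Sigma_2)-B(\Sigma_1\#\Sigma_2).
\end{equation}
For two arbitrary disks, the left-hand side is unchanged if the seam is reparametrized. So the change of $B(D)$ under a reparametrization does not depend on the disk $D$. It defines a homomorphism to $\R$, which vanishes by Fact~3. Hence $B$ is constant on disks.

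For an annulus $\Sigma$, Equation~\eqref{eq:HB} now gives $B(\Sigma)=H(\gamma,\Sigma\#\D)$. This does not depend on the parametrization of the uncapped boundary component. Either component may be capped, so $B(\Sigma)$ is a function of the modulus only. It is a continuous function of the modulus, because $H(rS^1,\D)=H(S^1,\Ch)-L(rS^1,\D,\Ch)$ is continuous in $r$.

For a non-contractible loop $\gamma$ in an annulus, the moduli of the two complementary annuli are continuous in $\gamma$. The right-hand side of~\eqref{eq:HB} thus extends to a continuous function $G$ of all such loops. Analytic loops are dense, so $L=G(\gamma,\Sigma_2)-G(\gamma,\Sigma_1)$ for non-contractible loops in annuli. By Fact~2, $L$ is trivial.
\end{proof}

\end{document}
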